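\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[The weight of Lindel\"of spaces]{The weight of Lindel\"of spaces and the Lindel\"of number of the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Weight; Network weight; Nagami number; Lindel\"of space; Stable space; Oscillation; Square principle}
\subjclass{Primary 54A25, 54D20; Secondary 03E05, 54C30, 54G20, 54H11}

\def\om{\omega}
\def\cont{\mathfrak c}
\def\sm{\setminus}
\def\emp{\emptyset}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\A{\mathcal A}
\def\W{\mathcal W}
\let\sub=\subseteq
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
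\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\begin{abstract}
Tkachenko proved that $w(X)\leq |C(X)|\leq nw(Y)^{Nag(Y)}$ for every dense subspace $Y$ of a Tychonoff space $X$. We lower this bound to $iw(Y)^\tau\cdot 2^{\min\{Nag(Y),2^\tau\}}$, where $\tau=l(Y^2)$. In particular, $w(X)\leq nw(X)^\om\cdot 2^\cont$ whenever $X^2$ is Lindel\"of.

We then show in ZFC that the square is indispensable: the inequality $w(X)\leq nw(X)^{l(X)}$ is false. For every infinite cardinal $\kappa$ there is a zero-dimensional stable Lindel\"of space $X$ with $Nag(X)\leq\om_1$, $|X|\leq\kappa^\om$, and $w(X)=\kappa^{\om_1}$.

Unless there is a weakly compact cardinal in the constructible universe, the construction also gives a regular Lindel\"of subspace of a separable Hausdorff space whose weight exceeds $\cont$. Two further problems of Tkachenko, on Lindel\"of $\Sigma$-spaces, are solved in the negative in ZFC.
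\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The weight and the network weight of a compact Hausdorff space coincide, while for an arbitrary Tychonoff space $X$ one can only say that $w(X)\leq 2^{nw(X)}$. One would like to know how much of the first fact survives under weaker covering properties. Essentially the same question can be asked about the set $C(X)$ of continuous real-valued functions on $X$, since $w(X)\leq |C(X)|\leq w(X)^{l(X)}$ by a theorem of Comfort and Hager \cite{CH}.

The best general estimate known to us is due to Tkachenko \cite[Theorems~2.1 and~2.3]{Tk}: \textit{every dense subspace $Y$ of a Tychonoff space $X$ satisfies}
\begin{equation}\label{eq:Tk}
w(X)\leq |C(X)|\leq nw(Y)^{Nag(Y)}.
\end{equation}
His proof goes through $C_p(Y)$. It uses two consequences of $Nag(Y)=\kappa$, namely that all finite powers of $Y$ have Lindel\"of number at most $\kappa$ and that $Y$ is $\kappa$-stable.

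In Section~\ref{Sec:2} we show that the exponent is governed by the square alone. Theorem~\ref{Th:main} states that, with $\tau=l(Y^2)$,
\begin{equation}\label{eq:new}
w(X)\leq |C(X)|\leq iw(Y)^{\tau}\cdot 2^{\min\{Nag(Y),\,2^\tau\}}.
\end{equation}
This bound never exceeds the one in \eqref{eq:Tk}, and it can be smaller by a full exponential. It is derived from an exact formula for $w(Y)^\tau$ (Theorem~\ref{Th:exact}).

The strongest natural form of \eqref{eq:Tk} would be the inequality $w(X)\leq nw(X)^{l(X)}$. Consistent counterexamples can be read off from older work. Hajnal and Juh\'asz \cite{HJ} forced a regular hereditarily Lindel\"of space of weight greater than $\cont$, and under $\diamondsuit$ one can use a compact space of Ivanov \cite{Iv} (see the end of Section~\ref{Sec:2}). We know of no earlier counterexample in ZFC, and we give one in Section~\ref{Sec:3}. By Theorem~\ref{Th:ZFC} and Corollary~\ref{Cor:ZFC}, there are arbitrarily large regular Lindel\"of spaces $X$ with $Nag(X)=\om_1$ and $w(X)=2^{|X|}$. So $l(Y^2)$ cannot be replaced with $l(Y)$ in \eqref{eq:new}, whatever function of $Nag(Y)$ is taken as the second factor. The spaces are obtained from trees that we call \textit{oscillating}. An oscillating tree of height $\om_1$ is supplied by the oscillation theorem behind Moore's $L$-space \cite{Mo}. In Section~\ref{Sec:4} we construct taller ones from the principle $\square(\lambda)$.

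In Section~\ref{Sec:5} we find a compact group $H$ with a dense $\sigma$-compact subspace $X$ such that $w(H)>\psi(X)^\om$. This solves \cite[Problem~3.4]{Tk}.

Section~\ref{Sec:6} concerns \cite[Problem~4.5]{Tk}, which asks whether the regular Lindel\"of subspaces of separable Hausdorff spaces have weight at most $\cont$. We prove in Theorem~\ref{Th:sep} that the answer is negative if $\cont<2^{\om_1}$, and also if the constructible universe has no weakly compact cardinal. We have not been able to settle this problem in ZFC alone. The companion question about Hausdorff Lindel\"of $\Sigma$-spaces, \cite[Problem~4.2]{Tk}, is answered in the negative without extra assumptions.

\subsection{Notation and terminology}\label{SubS}
Spaces are non-empty and, outside Section~\ref{Sec:6}, Tychonoff. We write $w$, $nw$, $d$, $l$, and $\psi$ for the weight, network weight, density, Lindel\"of number, and pseudocharacter. The least weight of a Tychonoff space onto which $X$ can be mapped by a continuous bijection is $iw(X)$; thus $iw(X)\leq nw(X)$. All cardinal functions take infinite values, and $\cont=2^\om$.

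The \textit{Nagami number} $Nag(X)$ is the least size of a family $\mathcal F$ of closed subsets of $\beta X$ such that, given $x\in X$ and $y\in\beta X\sm X$, some member of $\mathcal F$ contains $x$ and misses $y$. Spaces with $Nag(X)=\om$ are the \textit{Lindel\"of $\Sigma$-spaces}. A space $X$ is \textit{$\tau$-stable} if $nw(Z)\leq\tau$ for each continuous image $Z$ of $X$ with $iw(Z)\leq\tau$, and \textit{stable} if this holds for all infinite $\tau$. We use the standard facts that $l(X^2)\leq Nag(X)$ and that $X$ is $\tau$-stable for all $\tau\geq Nag(X)$ (see \cite[Section~5.3]{AT}).

The length of a transfinite sequence $t$ is $\ell(t)$, and $t\sub b$ means that $t$ is an initial segment of $b$. If neither of the sequences $t,b$ extends the other, $\Delta(t,b)$ is the first ordinal at which they differ. Limit ordinals are non-zero, and a \textit{club} is a closed unbounded set. By a \textit{model} we mean an elementary submodel of $H(\theta)$, where $\theta$ is a sufficiently large regular cardinal.

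\section{The weight and the Lindel\"of number of the square}\label{Sec:2}
For an infinite cardinal $\tau$, let
\[
w_\tau(X)=\sup\{w(Z): Z \mbox{ is a continuous image of } X,\ iw(Z)\leq\tau\}.
\]
This is a counterpart for spaces of the notion of a moderate group in \cite[Definition~3.6]{Tk}.

\begin{thm}\label{Th:exact}
If $l(X^2)\leq\tau$, then $|C(X)|^\tau=w(X)^\tau=(iw(X)\cdot w_\tau(X))^\tau$.
\end{thm}

\begin{proof}
Fix a family $D\sub C(X)$ that separates the points of $X$, with $|D|\leq iw(X)$. For $E\sub D$, let $C_E$ be the set of all $f\in C(X)$ such that $f(x)=f(y)$ whenever $g(x)=g(y)$ for all $g\in E$.

Given $f\in C(X)$, the set $\{(x,y): f(x)\neq f(y)\}$ is of type $F_\sigma$ in $X^2$, so its Lindel\"of number is at most $\tau$. It is covered by the open sets $\{(x,y): g(x)\neq g(y)\}$ with $g\in D$, and hence by at most $\tau$ of them. Therefore
\[
C(X)=\bigcup\{C_E: E\sub D,\ |E|\leq\tau\}.
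\]
Fix such a set $E$, and let $Z\sub\mathbb R^{C_E}$ be the image of $X$ under the diagonal product of the family $C_E$. We have $E\sub C_E$, and the projection of $Z$ to $\mathbb R^E$ is one-to-one by the definition of $C_E$. So $iw(Z)\leq\tau$ and $w(Z)\leq w_\tau(X)$. Every $f\in C_E$ factors continuously through $Z$, and $l(Z)\leq\tau$. The Comfort--Hager inequality now gives
$|C_E|\leq |C(Z)|\leq w(Z)^{l(Z)}\leq w_\tau(X)^\tau$. Consequently,
\[
w(X)\leq |C(X)|\leq (iw(X)\cdot w_\tau(X))^\tau.
\]
In the other direction, $iw(X)\leq w(X)$, and each continuous image $Z$ of $X$ satisfies $w(Z)\leq |C(Z)|\leq |C(X)|\leq w(X)^\tau$. Hence $(iw(X)\cdot w_\tau(X))^\tau\leq w(X)^\tau$.
\end{proof}

\begin{thm}\label{Th:main}
Let $Y$ be a dense subspace of a space $X$, and let $\tau=l(Y^2)$. Then
\[
w(X)\leq |C(X)|\leq iw(Y)^{\tau}\cdot 2^{\min\{Nag(Y),\,2^\tau\}}\leq nw(Y)^{Nag(Y)}.
\]
If $Y$ is $\tau$-stable, then $|C(X)|\leq iw(Y)^\tau$.
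\end{thm}

\begin{proof}
Since $Y$ is dense, $w(X)\leq |C(X)|\leq |C(Y)|$. Put $\mu=\min\{Nag(Y),2^\tau\}$, so that $\tau\leq\mu$. Let $Z$ be a continuous image of $Y$ with $iw(Z)\leq\tau$. Then $|Z|\leq 2^\tau$, and $nw(Z)\leq Nag(Y)$ because $Y$ is $Nag(Y)$-stable. Hence $d(Z)\leq\mu$ and, by regularity, $w(Z)\leq 2^\mu$. So $w_\tau(Y)\leq 2^\mu$, and Theorem~\ref{Th:exact} yields $|C(Y)|\leq iw(Y)^\tau\cdot 2^\mu$. This is at most $nw(Y)^{Nag(Y)}$, since $\tau\leq\mu\leq Nag(Y)$. If $Y$ is $\tau$-stable, the same argument works with $\mu=\tau$.
\end{proof}

\begin{coro}\label{Cor:sq}
If $X^2$ is Lindel\"of, then $w(\beta X)\leq |C(X)|\leq iw(X)^\om\cdot 2^\cont$. If in addition $nw(X)=nw(X)^\om\geq 2^\cont$, then $w(\beta X)=w(X)=nw(X)$.
\end{coro}

To compare the two bounds, let $\kappa=\beth_{\om_1}$ and let $Y$ be the one-point Lindel\"ofication of a discrete space of size $\kappa$. Then $Y^2$ is Lindel\"of, so the bound in \eqref{eq:new} is $\kappa^\om\cdot 2^\cont=\kappa$. On the other hand, $Y$ is a union of at most $2^{Nag(Y)}$ compact sets, and its compact subsets are finite. As $\kappa$ is a strong limit cardinal, $Nag(Y)\geq\kappa$, and the bound in \eqref{eq:Tk} is at least $2^\kappa$.

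The factor $2^\cont$ in Corollary~\ref{Cor:sq} cannot be lowered in ZFC. Under $\diamondsuit$, Ivanov \cite{Iv} constructed a compact space $K$ of cardinality $2^\cont$ whose finite powers are hereditarily separable. By the Zenor--Velichko theorem, the finite powers of $X=C_p(K)$ are hereditarily Lindel\"of. Moreover $iw(X)=d(K)=\om$, $nw(X)=nw(K)\leq\cont$, and $w(X)=|K|=2^\cont$ (see \cite{Ar} for these facts about $C_p(K)$).

\section{Lindel\"of spaces of large weight}\label{Sec:3}
Throughout this section $\lambda$ is a regular uncountable cardinal. A family $\A$ of finite subsets of $\lambda$ is \textit{unbounded} if for each $\alpha<\lambda$ some $a\in\A$ is disjoint from $\alpha$.

\begin{Def}\label{Def:tree}
Let $S$ be a set of $\{0,1\}$-valued sequences of length less than $\lambda$, closed under initial segments, and put $S_\gamma=\{s\in S:\ell(s)=\gamma\}$. We call $S$ an \textit{oscillating tree of height $\lambda$} if the following hold:
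\begin{enumerate}
\item[(T1)] $0<|S_\gamma|<\lambda$ for each $\gamma<\lambda$.
\item[(T2)] If $M$ is a countable model with $S\in M$, $\gamma\in M\cap\lambda$, $s\in S$, and $M\cap\gamma\sub\ell(s)$, then some $r\in S_\gamma\cap M$ agrees with $s$ on $M\cap\gamma$.
\item[(T3)] For every unbounded family $\A$ and every $i<2$, there is $\gamma<\lambda$ such that each $s\in S_\gamma$ is identically $i$ on some $a\in\A$ with $a\sub\gamma$.
\end{enumerate}
\end{Def}

Fix such a tree $S$ and a cardinal $\kappa\geq 2$. Let $B$ be the set of all $\kappa$-valued sequences of length $\lambda$, and $T$ the set of all those of length less than $\lambda$. For $t\in T$, $s\in S$ with $\ell(t)\leq\ell(s)$, and $i<2$, define a point $x_{t,s,i}$ of the Cantor cube $\{0,1\}^B$ by
\[
x_{t,s,i}(b)=\begin{cases} i & \mbox{if } t\sub b,\\ s(\Delta(t,b)) & \mbox{otherwise.}\end{cases}
\]
Let $X=X(S,\kappa)$ be the subspace of $\{0,1\}^B$ formed by these points. We will use the following observation, in which $b,b'\in B$ and $\gamma<\lambda$.
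\begin{enumerate}
\item[$(*)$] If $b\res\gamma=b'\res\gamma$ and $t$ extends neither $b\res(\gamma+1)$ nor $b'\res(\gamma+1)$, then $x_{t,s,i}(b)=x_{t,s,i}(b')$.
\end{enumerate}
Indeed, both values are $i$ if $t\sub b\res\gamma$, both are $s(\gamma)$ if $t$ properly extends $b\res\gamma$, and both are $s(\Delta(t,b\res\gamma))$ in the remaining case.

\begin{lemma}\label{Le:K}
For each $r\in S$, the set $K_r=\{x_{t,r,i}: \ell(t)\leq\ell(r),\ i<2\}$ is compact.
\end{lemma}

\begin{proof}
Let $x\in\{0,1\}^B$ be the limit of points $x_{t_j,r,i_j}$ along an ultrafilter on the set of indices $j$. The sequences $u\in T$ such that $u\sub t_j$ for almost all $j$ form a chain. Let $p$ be its union; then $\ell(p)\leq\ell(r)$. If $p\not\sub b$, then $\Delta(t_j,b)=\Delta(p,b)$ for almost all $j$, so $x(b)=r(\Delta(p,b))$. If $b$ and $b'$ both extend $p$, then $(*)$ with $\gamma=\ell(p)$ applies to almost all $t_j$, so $x(b)=x(b')$. Thus $x=x_{p,r,i}$ for some $i<2$, and $K_r$ is closed in $\{0,1\}^B$.
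\end{proof}

A \textit{basic cover} is a set $\W$ of finite partial functions from $B$ to $\{0,1\}$ such that each point of $X$ extends a member of $\W$. To prove that $X$ is Lindel\"of, it suffices to show that every basic cover contains a countable one.

Call a model $M$ \textit{full} if $|M|<\lambda$ and $M\cap\lambda$ is an ordinal. Any finitely many given sets belong to some full model, and a full model includes each of its elements of cardinality less than $\lambda$.

\begin{lemma}\label{Le:M}
Let $\W$ be a basic cover, $M$ a countable or full model with $S,\kappa,\W\in M$, and $x=x_{t,s,i}$. Suppose that, for some $\gamma\in M\cap\lambda$, the sequence $t$ extends no element of $T\cap M$ of length $\gamma+1$. Then $x$ extends a member of $\W\cap M$.
\end{lemma}

\begin{proof}
Take the least such $\gamma$. For each $\xi\in M\cap\gamma$ we have $\xi<\ell(t)$ and $t\res(\xi+1)\in M$. Put
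\[
p=\bigcup\{t\res(\xi+1):\xi\in M\cap\gamma\}.
\]
There is $r\in S_\gamma\cap M$ that agrees with $s$ on $M\cap\gamma$. For countable $M$ this is (T2). For full $M$ we take $r=s\res\gamma$, which is in $M$ by (T1).

Let $b\in B\cap M$. If $p\not\sub b$, then $\Delta(t,b)=\Delta(p,b)=\Delta(t\res(\xi+1),b)$ for some $\xi\in M\cap\gamma$. This ordinal lies in $M\cap\gamma$, so $x(b)=r(\Delta(p,b))$. If distinct $b,b'\in B\cap M$ both extend $p$, then $\Delta(b,b')$ is in $M$ but not in $M\cap\gamma$. Hence $b\res\gamma=b'\res\gamma$, and $x(b)=x(b')$ by $(*)$ and the choice of $\gamma$.

It follows that $x$ agrees on $B\cap M$ with a point $x_{p,r,k}$ of $K_r$. Since $K_r\in M$ is compact, it is covered by a finite subfamily of $\W$ that belongs to $M$. So $x_{p,r,k}$ extends some $f\in\W\cap M$. As $\dom f\sub M$, the point $x$ extends $f$ as well.
\end{proof}

\begin{thm}\label{Th:X}
Let $S$ be an oscillating tree of height $\lambda$ and $\kappa\geq2$. Then $X=X(S,\kappa)$ is a zero-dimensional Lindel\"of space with $|X|\leq\kappa^{<\lambda}$ and $w(X)=\kappa^\lambda$.
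\end{thm}

\begin{proof}
Clearly $X$ is zero-dimensional and $|X|\leq |T|\cdot|S|=\kappa^{<\lambda}$. Let $\W$ be a basic cover.\smallskip

\noindent{\bf Claim.} \textit{If $M$ is a full model with $S,\kappa,\W\in M$, then $\W\cap M$ is a basic cover.}\smallskip

Let $\delta=M\cap\lambda$ and $x=x_{t,s,j}$. By Lemma~\ref{Le:M} we may assume that $\ell(t)\geq\delta$ and that $t\res\xi\in M$ for all $\xi<\delta$. Put $p=t\res\delta$. At most one element of $B\cap M$ extends $p$, so $x$ agrees on $B\cap M$ with $x_{p,s,i}$ for some $i<2$. We may therefore assume that $x=x_{p,s,i}$.

For $k=0,1$ choose $f_k\in\W$ with $f_k\sub x_{p,s,k}$. Take $\eps<\delta$ so large that every $b\in\dom f_0\cup\dom f_1$ which extends $u=p\res\eps$ also extends $p$. The points $y_k=x_{u,s\res\eps,k}$ belong to $M$ and satisfy $f_k\sub y_k$. Both of them agree with $x$ at every $b$ that does not extend $u$. Let $\W_k=\{f\in\W: f\sub y_k\}$ and, for $f\in\W$, let $B_f=\{b\in\dom f: u\sub b\}$. Then
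\begin{equation}\label{eq:ext}
f\in\W_k \mbox{ and } x(b)=k \mbox{ for all } b\in B_f \quad\Longrightarrow\quad f\sub x.
\end{equation}
Let $Q$ be the set of all $q\in T$ with the following property: for each $k<2$ there is $f\in\W_k$ such that all elements of $B_f$ extend $q$. Then $Q\in M$ and $p\in Q$.

Suppose first that some $q\in Q\cap M$ is not an initial segment of $p$. Since $\ell(q)<\delta$, the ordinal $\Delta(p,q)$ is defined, and $x$ takes the value $k=s(\Delta(p,q))$ at all $b$ extending $q$. By elementarity there is $f\in\W_k\cap M$ such that all elements of $B_f$ extend $q$. Then $f\sub x$ by \eqref{eq:ext}.

Suppose now that all elements of $Q\cap M$ are initial segments of $p$. By elementarity, $Q$ is a chain. The lengths of its elements are unbounded in $\lambda$, for otherwise they would have a bound below $\delta$, whereas $p\in Q$. Hence $b^*=\bigcup Q$ belongs to $B\cap M$ and extends $p$. For $f\in\W_i$ put
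\[
a_f=\{\Delta(b,b^*): b\in B_f,\ b\neq b^*\}.
\]
The family $\{a_f: f\in\W_i\}$ belongs to $M$, and it is unbounded by the definition of $Q$. Apply (T3) to this family and $i$. By elementarity, the resulting ordinal $\gamma$ can be taken below $\delta$. As $s\res\gamma\in M$, there is $f\in\W_i\cap M$ such that $a_f\sub\gamma$ and $s$ is identically $i$ on $a_f$. Now $x(b^*)=i$, and for $b\in B_f\sm\{b^*\}$ we have $x(b)=s(\Delta(p,b))=s(\Delta(b^*,b))=i$. Again $f\sub x$ by \eqref{eq:ext}. The Claim is proved.\smallskip

By the Claim we may assume that $|\W|<\lambda$. Let $B_0$ be the union of the domains of the members of $\W$. Since $\lambda$ is regular, there is $\gamma<\lambda$ such that the sequences $b\res\gamma$, $b\in B_0$, are pairwise distinct. A point $x_{t,s,i}$ with $\ell(t)>\gamma$ then agrees on $B_0$ with one of the two points $x_{t\res\gamma,s,k}$, $k<2$. So it suffices to cover the points $x_{t,s,i}$ with $\ell(t)\leq\gamma$. If $M$ is a countable model with $S,\kappa,\W,\gamma\in M$, then $\W\cap M$ covers all these points by Lemma~\ref{Le:M}. Thus $X$ is Lindel\"of.

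Evidently $w(X)\leq|B|=\kappa^\lambda$. Suppose that the inequality is strict. Then $X$ has a base consisting of fewer than $|B|$ canonical clopen sets, and some coordinate $b\in B$ is used by none of them. The clopen set $U=\{x\in X: x(b)=1\}$ is Lindel\"of, so it is a countable union of members of this base. Hence membership in $U$ depends only on the coordinates in a countable set $B_1\sub B\sm\{b\}$. Choose $t\in T$ such that $t\sub b$ and no element of $B_1$ extends $t$, and take $s\in S_{\ell(t)}$. The points $x_{t,s,0}\notin U$ and $x_{t,s,1}\in U$ agree on $B_1$, a contradiction.
\end{proof}

It remains to find oscillating trees. Following Moore \cite{Mo}, we use Kronecker's theorem to turn long intervals of integers into prescribed values. Fix reals $z_\xi$, $\xi<\cont$, which together with $1$ are linearly independent over $\mathbb Q$. For an integer $n$, let $\phi_\xi(n)=0$ if the fractional part of $nz_\xi$ is less than $1/2$, and $\phi_\xi(n)=1$ otherwise.

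\begin{lemma}\label{Le:Kr}
For every finite set $a\sub\cont$ there is an integer $m(a)\geq1$ with the following property: for any $i<2$ and any integers $n_\xi$, $\xi\in a$, there is $j$ with $0\leq j<m(a)$ such that $\phi_\xi(n_\xi+j)=i$ for all $\xi\in a$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, the non-negative multiples of $z=(z_\xi)_{\xi\in a}$ are dense in the torus $(\mathbb R/\mathbb Z)^a$. So if $O$ is one of the boxes $(0,1/2)^a$ and $(1/2,1)^a$, the open sets $O-jz$, $j\in\om$, cover the torus. Finitely many of them suffice.
\end{proof}

\begin{prop}\label{Pro:om1}
There exists an oscillating tree of height $\om_1$.
\end{prop}

\begin{proof}
Moore \cite{Mo} defines integers $\osc(\xi,\beta)$, for $\xi<\beta<\om_1$, with the following properties.
\begin{enumerate}
\item[(M1)] If $\A$ is an uncountable family of pairwise disjoint subsets of $\om_1$ of the same finite size, $\Gamma\sub\om_1$ is uncountable, and $m\geq 1$, then there are $a\in\A$ and $\beta_0,\dots,\beta_{m-1}\in\Gamma$ above $\max a$ such that $\osc(\xi,\beta_j)=\osc(\xi,\beta_0)+j$ for all $\xi\in a$ and $j<m$.
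\item[(M2)] For each $\gamma<\om_1$, the set $\{\osc(\cdot,\beta)\res\gamma:\gamma\leq\beta<\om_1\}$ is countable.
\end{enumerate}
Property (M1) is a special case of his main oscillation result (Lemma~4.1 in the arXiv version of \cite{Mo}). Property (M2) is read off from the definition. The number $\osc(\xi,\beta)$ is determined by $e_\xi$, $e_\beta\res\xi$, and the lower trace of the walk from $\beta$ to $\xi$ along a ladder system $(C_\alpha)$, where any two of the functions $e_\beta\colon\beta\to\om$ differ at finitely many points of their common domain. There are only countably many restrictions $e_\beta\res\gamma$. The lower traces for all $\xi<\gamma$ are determined by the finite sequence of finite sets $C_\alpha\cap\gamma$, where $\alpha>\gamma$ runs through the walk from $\beta$ to $\gamma$.

Put $s_\beta(\xi)=\phi_\xi(\osc(\xi,\beta))$ for $\xi<\beta$, and $S=\{s_\beta\res\gamma:\gamma\leq\beta<\om_1\}$. Then (M2) gives (T1). It also gives (T2), since in that condition $\gamma\sub M$ and $S_\gamma\sub M$.

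Suppose that (T3) fails for $\A$ and $i$. For each $\gamma<\om_1$ choose $\beta(\gamma)\geq\gamma$ such that $s_{\beta(\gamma)}$ is not identically $i$ on any $a\in\A$ with $a\sub\gamma$. Passing to an unbounded subfamily, we may assume that all $a\in\A$ have the same non-zero size and the same value $m=m(a)$. By recursion on $\nu<\om_1$, choose $a_\nu\in\A$ and $\gamma_\nu$ so that $a_\nu\sub\gamma_\nu$ and $\beta(\gamma_\mu)<\min a_\nu$ for $\mu<\nu$. By (M1) and Lemma~\ref{Le:Kr}, there are $\nu,\mu$ such that $\max a_\nu<\beta(\gamma_\mu)$ and $s_{\beta(\gamma_\mu)}$ is identically $i$ on $a_\nu$. Then $\nu\leq\mu$, so $a_\nu\sub\gamma_\mu$. This contradicts the choice of $\beta(\gamma_\mu)$.
\end{proof}

\begin{thm}\label{Th:ZFC}
For every cardinal $\kappa\geq2$, there exists a zero-dimensional stable Lindel\"of space $X$ such that $Nag(X)\leq\om_1$, $|X|\leq\kappa^\om$, and $w(X)=\kappa^{\om_1}$.
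\end{thm}

\begin{proof}
Let $X=X(S,\kappa)$, where $S$ is an oscillating tree of height $\om_1$. In view of Theorem~\ref{Th:X}, only the Nagami number and stability need attention. The space $X$ is the union of the compact sets $K_r$, $r\in S$, and $|S|=\om_1$. So $Nag(X)\leq\om_1$, and $X$ is $\tau$-stable for all $\tau\geq\om_1$.

Let $f\colon X\to Z$ be a continuous surjection and $g$ a continuous bijection of $Z$ onto a second countable space. Preimages of open sets under $g\circ f$ are open $F_\sigma$-sets, hence countable unions of canonical clopen sets. Therefore $g\circ f$, and with it $f$, depends only on a countable set $B_0$ of coordinates. As in the proof of Theorem~\ref{Th:X}, there is $\gamma<\om_1$ such that each point of $X$ agrees on $B_0$ with a point of the $\sigma$-compact set $\bigcup\{K_r:\ell(r)\leq\gamma\}$. So $Z$ is $\sigma$-compact. Since $iw(Z)=\om$, it has a countable network. Thus $X$ is $\om$-stable.
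\end{proof}

\begin{coro}\label{Cor:ZFC}
If $\kappa$ is a strong limit cardinal of cofinality $\om_1$, there is a Tychonoff Lindel\"of space $X$ with $|X|=nw(X)=\kappa$, $Nag(X)=\om_1$, and
\[
w(X)=2^\kappa>\kappa=nw(X)^{l(X)}.
\]
\end{coro}

\begin{proof}
We have $\kappa^\om=\kappa$ and $\kappa^{\om_1}=2^\kappa$. Take $X$ from Theorem~\ref{Th:ZFC}. Then $nw(X)=\kappa$ because $w(X)\leq 2^{nw(X)}$, and $Nag(X)>\om$ by \eqref{eq:Tk}.
\end{proof}

There are arbitrarily large cardinals of this kind. Hence no estimate of the form $w(X)\leq nw(X)^{l(X)}\cdot F(Nag(X))$ is valid, even for stable spaces.

\section{Taller oscillating trees}\label{Sec:4}
Theorem~\ref{Th:ZFC} gives a Lindel\"of space of cardinality at most $\cont$ and weight greater than $\cont$ only when $\cont<2^{\om_1}$. For the other case we need taller trees.

For a regular uncountable $\lambda$, the principle $\square(\lambda)$ asserts that there are clubs $C_\beta\sub\beta$, for limit $\beta<\lambda$, with two properties. First, $C_\gamma=C_\beta\cap\gamma$ whenever $\gamma<\beta$ is a limit point of $C_\beta$. Second, no club $C\sub\lambda$ satisfies $C_\gamma=C\cap\gamma$ for all of its limit points $\gamma<\lambda$.

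\begin{thm}\label{Th:square}
If $\lambda$ is regular, $\om_2\leq\lambda\leq\cont$, and $\square(\lambda)$ holds, then there exists an oscillating tree of height $\lambda$.
\end{thm}

The proof occupies this section, and its hypotheses are assumed throughout. We use walks and oscillation, both due to Todorcevic \cite{To,To2}. The idea of reading a color from the labels met along a walk comes from the work of Shelah \cite{Sh} and Rinot \cite{Ri} on strong colorings, which have properties akin to (T3). The additional task here is to secure (T2) at the same time. The first lemma is a variant of one in \cite{Ri}.

\begin{lemma}\label{Le:h}
There are clubs $C_\beta\sub\beta$, for limit $\beta<\lambda$, and a function $h\colon\lambda\to\om_1$ such that:
\begin{enumerate}
\item[{\rm (a)}] if $\gamma<\beta$ is a limit point of $C_\beta$, then $C_\gamma=C_\beta\cap\gamma$ and $h(\gamma)=h(\beta)$;
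\item[{\rm (b)}] for each $\nu<\om_1$, the set $E_\nu=\{\beta<\lambda: \mathrm{cf}(\beta)=\om,\ h(\beta)=\nu\}$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a sequence $(C_\beta)$ witnessing $\square(\lambda)$, and let $E=\{\beta<\lambda:\mathrm{cf}(\beta)=\om\}$. We claim that for some $\eps<\lambda$ there are unboundedly many $\zeta<\lambda$ such that $\{\beta\in E:\beta>\eps,\ \min(C_\beta\sm\eps)=\zeta\}$ is stationary.

If not, Fodor's lemma gives for each $\eps$ an ordinal $g(\eps)<\lambda$ and a club $D_\eps$ such that $\min(C_\beta\sm\eps)<g(\eps)$ for all $\beta\in E\cap D_\eps$ above $\eps$. Let $E'$ be the unbounded set of those $\beta\in E$ which are closed under $g$ and lie in the diagonal intersection of the clubs $D_\eps$. If $\gamma<\beta$ are in $E'$, then $\gamma$ is a limit point of $C_\beta$, so $C_\gamma=C_\beta\cap\gamma$. The club $\bigcup_{\beta\in E'}C_\beta$ then violates the second property in $\square(\lambda)$.

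Fix $\eps$ as claimed, and distinct corresponding ordinals $\zeta_\nu$, $\nu<\om_1$. Replace $C_\beta$ with $C_\beta\sm\eps$ for all limit $\beta>\eps$. Put $h(\beta)=\nu$ if $\beta$ is a limit ordinal and now $\min C_\beta=\zeta_\nu$, and put $h(\beta)=0$ in all other cases.
\end{proof}

A \textit{word} is a finite sequence of ordinals less than $\om_1+\om$, its \textit{letters}. A word is \textit{small} if all its letters are countable. Concatenation is written as juxtaposition. There are only $\om_1<\lambda$ words, a fact we use repeatedly.

Put $C_{\beta+1}=\{\beta\}$. For $\xi\leq\beta<\lambda$ define a small word $\tr(\xi,\beta)$ by recursion: $\tr(\xi,\xi)$ is empty, and for $\xi<\beta$ the word $\tr(\xi,\beta)$ is the letter $h(\beta)$ followed by $\tr(\xi,\min(C_\beta\sm\xi))$.

\begin{lemma}\label{Le:walk}
Let $\gamma\leq\beta<\lambda$, where $\gamma$ is a limit ordinal.
\begin{enumerate}
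\item[{\rm (a)}] If $\gamma$ is a limit point of $C_\beta$, then $\tr(\xi,\beta)=\tr(\xi,\gamma)$ for all $\xi<\gamma$.
\item[{\rm (b)}] There are $\eps<\gamma$ and a small word $\pi$ such that $\tr(\xi,\beta)=\pi\tr(\xi,\gamma)$ for all $\xi\in[\eps,\gamma)$. If $h(\beta)\neq h(\gamma)$, then $\pi$ begins with $h(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from Lemma~\ref{Le:h}(a). We prove (b) by induction on $\beta$. If $\gamma=\beta$ or $\gamma$ is a limit point of $C_\beta$, take $\pi$ empty. Otherwise $C_\beta\cap\gamma$ is bounded in $\gamma$. Then for all large $\xi<\gamma$ the ordinal $\min(C_\beta\sm\xi)$ equals $\beta'=\min(C_\beta\sm\gamma)$, and the inductive hypothesis applies to $\beta'$. The last assertion follows by comparing first letters.
\end{proof}

For a non-empty word $v$, let $L(v)$ be the set of letters that have an occurrence in $v$ preceded only by strictly smaller letters. Let $R(v)$ be the set of letters that have an occurrence followed only by strictly smaller letters. The largest letter, $\max v$, belongs to both sets. Let $v^-$ be the part of $v$ after the last occurrence of $\max v$. Define
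\[
o(v)=|\{R(v)\cap\nu:\nu\in L(v)\}|,\qquad \rho(v)=o(v)+\rho(v^-).
\]
For the empty word, $L$ and $R$ are empty and $\rho$ is $0$. Note that $\rho(v)$ does not change when a strictly increasing map is applied to the letters of $v$.

\begin{lemma}\label{Le:rho}
Let $\sigma$ be a word which is empty or ends with an uncountable letter, and let $v$ be a non-empty small word. Then $\rho(\sigma uv)-o(uv)$ has the same value for all words $u$ whose letters are less than $\max v$.
\end{lemma}

\begin{proof}
We use induction on the length of $\sigma$. If $\sigma$ is empty, the value is $\rho(v^-)$. Otherwise $\rho(\sigma uv)=o(\sigma uv)+\rho(\sigma^-uv)$, and the inductive hypothesis applies to $\sigma^-$. The term $o(\sigma uv)$ does not depend on $u$, because $L(\sigma uv)=L(\sigma)$ and $R(\sigma uv)=R(\sigma)\cup R(v)$.
\end{proof}

For a word $\sigma$ and $\beta<\lambda$, define a sequence $s_{\sigma,\beta}$ of length $\beta$ by
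\[
s_{\sigma,\beta}(\xi)=\phi_\xi\bigl(\rho(\sigma\tr(\xi,\beta))\bigr).
\]
This is where the assumption $\lambda\leq\cont$ is used. Let $S$ consist of all $\{0,1\}$-valued sequences $s$ of length less than $\lambda$ such that, for each limit $\delta\leq\ell(s)$, there are $\eps<\delta$ and a word $\sigma$ for which $s$ agrees with $s_{\sigma,\delta}$ on $[\eps,\delta)$. The set $S$ is closed under initial segments and under adding one more term. By Lemma~\ref{Le:walk}(b), it contains every $s_{\sigma,\beta}$. The next two lemmas prove Theorem~\ref{Th:square}.

\begin{lemma}\label{Le:T12}
The tree $S$ satisfies {\rm (T1)} and {\rm (T2)}.
\end{lemma}

\begin{proof}
Every level of $S$ is non-empty. Descending from $\gamma$, we can describe an element of $S_\gamma$ by finitely many ordinals $\leq\gamma$, words, and binary digits. So $|S_\gamma|\leq|\gamma|+\om_1<\lambda$.

Let $M$ be a countable model with $S\in M$. By elementarity we may assume that $M$ contains the objects from which $S$ was defined. We prove (T2) by induction on $\gamma\in M\cap\lambda$. The cases of zero and of successor ordinals are clear.

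Let $\gamma$ be a limit ordinal and $\delta=\sup(M\cap\gamma)$. Then $\delta\leq\ell(s)$ is a limit ordinal. Since $C_\gamma\in M$, either $\delta=\gamma$ or $\delta$ is a limit point of $C_\gamma$. By Lemma~\ref{Le:walk}(a), there are a word $\sigma$ and $\eps\in M\cap\gamma$ such that $s$ agrees with $s_{\sigma,\gamma}$ on $[\eps,\delta)$. Replace those letters of $\sigma$ which are not less than $M\cap\om_1$ with $\om_1,\om_1+1,\dots$, preserving their order. The resulting word $\sigma'$ belongs to $M$. For $\xi\in M\cap\gamma$, all letters of $\tr(\xi,\gamma)$ are less than $M\cap\om_1$, so $\rho(\sigma'\tr(\xi,\gamma))=\rho(\sigma\tr(\xi,\gamma))$. Hence $s_{\sigma',\gamma}\in M$ agrees with $s$ on $M\cap[\eps,\gamma)$.

By the inductive hypothesis, some $r_0\in S_\eps\cap M$ agrees with $s$ on $M\cap\eps$. The sequence $r$ which equals $r_0$ below $\eps$ and $s_{\sigma',\gamma}$ on $[\eps,\gamma)$ belongs to $S_\gamma\cap M$ and is as required.
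\end{proof}

\begin{lemma}\label{Le:T3}
The tree $S$ satisfies {\rm (T3)}.
\end{lemma}

\begin{proof}
Suppose that (T3) fails for $\A$ and $i$. Then $\emp\notin\A$. Passing to an unbounded subfamily, we may assume that $m(a)=m$ for all $a\in\A$.

For a limit ordinal $\beta<\lambda$ and $\eps<\beta$, let $N(\eps,\beta)$ be the set of words $\sigma$ such that $s_{\sigma,\beta}$ is not identically $i$ on any $a\in\A$ with $a\sub[\eps,\beta)$. This set grows with $\eps$. Lemma~\ref{Le:walk}(b) has the following consequence.
\begin{enumerate}
\item[$(\dagger)$] If $\sigma\in N(\eps,\beta)$ and $\gamma\in(\eps,\beta]$ is a limit ordinal, then $\sigma\pi\in N(\eps',\gamma)$ for some $\eps'<\gamma$ and some small word $\pi$, which begins with $h(\beta)$ if $h(\beta)\neq h(\gamma)$.
\end{enumerate}
Call $\sigma$ \textit{persistent} if there is an ordinal $\eps_\sigma$ such that $\sigma\in N(\eps_\sigma,\beta)$ for unboundedly many limit $\beta<\lambda$.\smallskip

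\noindent{\bf Claim 1.} \textit{Persistent words exist. If $\sigma$ is persistent and $\nu<\om_1$, then $\sigma\pi$ is persistent for some small word $\pi$ containing the letter $\nu$.}\smallskip

By the failure of (T3) and the definition of $S$, for each limit $\beta$ some set $N(\eps,\beta)$ is non-empty. Fodor's lemma yields a persistent word. Now let $\sigma$ be persistent. Apply $(\dagger)$ to each $\gamma\in E_\nu$ above $\eps_\sigma$. By Fodor's lemma there are $\eps'$ and a small word $\pi'$ such that $\sigma\pi'\in N(\eps',\gamma)$ for unboundedly many $\gamma\in E_\nu$. Repeat the argument with these ordinals in the role of $\beta$ and with $E_{\nu+1}$ in place of $E_\nu$. This gives a persistent word $\sigma\pi'\pi''$, where $\pi''$ is small and begins with $\nu$. Claim~1 is proved.\smallskip

For countable ordinals $\eta_0<\dots<\eta_n$, let $\Gamma(\eta_0,\dots,\eta_n)$ be the set of limit ordinals $\beta<\lambda$ with the following property: for each $\eps<\beta$ there is $a\in\A$ with $a\sub[\eps,\beta)$ such that $R(\tr(\xi,\beta))$ meets $[\eta_k,\eta_{k+1})$ for all $\xi\in a$ and $k<n$. Since $R(v)\sub R(\pi v)$ for all words $\pi$ and $v$, Lemma~\ref{Le:walk}(b) shows that this set is closed in $\lambda$.\smallskip

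\noindent{\bf Claim 2.} \textit{For every unbounded $D\sub\om_1$ and $n\in\om$, there are $\eta_0<\dots<\eta_n$ in $D$ such that $\Gamma(\eta_0,\dots,\eta_n)$ is a club.}\smallskip

For $n=0$ this holds because $\A$ is unbounded. Suppose that $\Gamma=\Gamma(\eta_0,\dots,\eta_n)$ is a club, and let $\beta\in\Gamma\cap E_{\eta_n}$. As $\mathrm{cf}(\beta)=\om$, countably many sets $a$ witness that $\beta\in\Gamma$. For each element $\xi$ of one of them, the largest letter of $\tr(\xi,\beta)$ belongs to $R(\tr(\xi,\beta))$ and is at least $h(\beta)=\eta_n$. These countably many letters lie below some $\eta\in D$, and then $\beta\in\Gamma(\eta_0,\dots,\eta_n,\eta)$. One $\eta$ serves for unboundedly many $\beta$, which proves Claim~2.\smallskip

Fix an ordinal $\delta<\lambda$ of cofinality $\om$ which exceeds $\eps_\sigma$ for every persistent $\sigma$ and belongs to every club of the form $\Gamma(\eta_0,\dots,\eta_n)$. Fix also a persistent word, and write it as $\sigma u_0$, where $u_0$ is small and $\sigma$ is empty or ends with an uncountable letter. For $\eps<\delta$ put
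\[
\mathcal L_\eps=\{L(u): u \mbox{ is small and } \sigma u\in N(\eps,\delta)\}.
\]
A finite set $F\sub\om_1$ is \textit{$0$-extendable} in $\mathcal L_\eps$ if $F\in\mathcal L_\eps$. It is \textit{$(n+1)$-extendable} if for each $\nu<\om_1$ there is a non-empty finite $G\sub\om_1\sm\nu$ such that $F\cup G$ is $n$-extendable.\smallskip

\noindent{\bf Claim 3.} \textit{For some $\eps<\delta$, there is a set that is $m$-extendable in $\mathcal L_\eps$.}\smallskip

Take countable models $M_0\in M_1\in\dots\in M_m$, each containing all the objects fixed so far, and let $\nu_k=M_k\cap\om_1$. By Claim~1 and elementarity, choose for $k<m$ a small word $u_{k+1}\in M_{k+1}$ which extends $u_k$ and contains $\nu_k$, such that $\sigma u_{k+1}$ is persistent. By $(\dagger)$ and the choice of $\delta$, there are a small word $u$ extending $u_m$ and $\eps<\delta$ with $\sigma u\in N(\eps,\delta)$. Since $\mathrm{cf}(\delta)=\om$, we can increase $\eps$ so that $\eps\in M_0$. Then $\mathcal L_\eps\in M_0$.

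Put $F_k=L(u)\cap\nu_k$ for $k<m$, and $F_m=L(u)$. For $k<m$, the set $F_{k+1}\sm F_k$ is disjoint from $\nu_k$ and contains $\max u_{k+1}$. We show by downward induction that $F_k$ is $(m-k)$-extendable. This is clear for $k=m$. If it holds for $k+1$, then $G=F_{k+1}\sm F_k$ meets the requirement in the definition for every $\nu<\nu_k$. As $F_k\in M_k$, elementarity shows that the requirement can be met for every $\nu<\om_1$. So $F_0$ is $m$-extendable, and Claim~3 is proved.\smallskip

Fix $\eps$ and an $m$-extendable set $F$ as in Claim~3. There is a club $D$ of limit ordinals $\eta<\om_1$ such that $F\sub\eta$ and the following holds: whenever $F'\sub\eta$ is $(n+1)$-extendable and $\nu<\eta$, the set $G$ in the definition can be found inside $[\nu,\eta)$. By Claim~2 and the choice of $\delta$, there are $\eta_0<\dots<\eta_{m+1}$ in $D$ and $a\in\A$ with $a\sub[\eps,\delta)$ such that, writing $v_\xi=\tr(\xi,\delta)$,
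\[
R(v_\xi)\cap[\eta_k,\eta_{k+1})\neq\emp\quad\mbox{for all } \xi\in a \mbox{ and } k\leq m.
\]
For $1\leq k\leq m$, let $J_k$ be a non-empty final segment of $[\eta_{k-1},\eta_k)$ containing no letter of any $v_\xi$, $\xi\in a$.

Let $0\leq j<m$. Extend $F$ successively by non-empty sets $G_1,\dots,G_m$ to an element of $\mathcal L_\eps$, choosing $G_k\sub J_k$ for $k\leq j$ and $G_k\sub J_m$ for $k>j$. We obtain a small word $y_j$ such that $\sigma y_j\in N(\eps,\delta)$ and $L(y_j)$ is the union of $F$ and of non-empty subsets of $J_1,\dots,J_j$ and $J_m$.

Let $\xi\in a$ and $R=R(v_\xi)$. Since $\max y_j\in J_m$ and $\max v_\xi\geq\eta_m$, we have
\[
R(y_jv_\xi)=R,\qquad L(y_jv_\xi)=L(y_j)\cup(L(v_\xi)\sm\eta_m).
\]
The sets $R\cap\eta_0,\dots,R\cap\eta_m$ are strictly increasing. The set $R\cap\nu$ is contained in $R\cap\eta_0$ if $\nu\in F$, equals $R\cap\eta_k$ if $\nu\in J_k$, and contains $R\cap\eta_m$ if $\nu\geq\eta_m$. So passing from $y_0$ to $y_j$ adds exactly the sets $R\cap\eta_1,\dots,R\cap\eta_j$ to those counted by $o$. That is, $o(y_jv_\xi)=o(y_0v_\xi)+j$. By Lemma~\ref{Le:rho},
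\[
\rho(\sigma y_jv_\xi)=\rho(\sigma y_0v_\xi)+j\quad\mbox{for all } \xi\in a \mbox{ and } j<m.
\]
Lemma~\ref{Le:Kr} now provides $j<m$ such that $s_{\sigma y_j,\delta}$ is identically $i$ on $a$. This contradicts $\sigma y_j\in N(\eps,\delta)$.
\end{proof}

\section{The case of topological groups}\label{Sec:5}
Every Lindel\"of $\om$-stable topological group $G$ satisfies $w(G)\leq\psi(G)^\om$, by \cite[Theorem~3.8]{Tk} and the proof of \cite[Corollary~3.9]{Tk}. Theorem~\ref{Th:ZFC} shows that this has no counterpart for spaces, even with the network weight in place of the pseudocharacter.

If a Lindel\"of $\Sigma$-space $X$ is a dense subspace of a topological group $H$, then $w(H)\leq 2^{\psi(X)}$ by \cite[Theorem~3.3]{Tk}. Problem~3.4 of \cite{Tk} asks whether the bound can be lowered to $\psi(X)^\om$. It cannot.

\begin{example}\label{Exa:group}
For every infinite cardinal $\kappa$, the compact group $\{0,1\}^{2^\kappa}$ has a dense $\sigma$-compact subspace $X$ with $\psi(X)\leq\kappa$. For $\kappa=\cont$, the weight of the group is greater than $\psi(X)^\om$.
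\end{example}

\begin{proof}
Let $K=\{0,1\}^\kappa$. We identify the group with $H=K^\om\times\{0,1\}^K$, where in the second factor $K$ is just an index set. For $n\in\om$ put
\[
X_n=\{(y,z)\in H: z^{-1}(1)\sub\{y_0,\dots,y_n\}\}.
\]
For each $p\in K$, the conditions $z(p)=1$ and $p\notin\{y_0,\dots,y_n\}$ define an open subset of $H$. So $X_n$ is compact. Let $X=\bigcup_{n\in\om}X_n$.

A canonical open set in $H$ restricts finitely many terms of $y$ and finitely many values of $z$. We can satisfy these restrictions with $z^{-1}(1)$ finite and list the elements of $z^{-1}(1)$ among the unrestricted terms of $y$. Hence $X$ is dense. Finally, the projection of $X$ to $K^\om$ has countable fibers and $w(K^\om)=\kappa$, so $\psi(X)\leq\kappa$.
\end{proof}

\section{Subspaces of separable Hausdorff spaces}\label{Sec:6}
By \cite[Lemma~4.6]{Tk}, a space that admits a continuous bijection onto a subspace of a separable Hausdorff space is itself a subspace of a separable Hausdorff space. Since the cube $[0,1]^\cont$ is separable, this applies to every space with a coarser Tychonoff topology of weight at most $\cont$. In particular, it applies to all Tychonoff spaces of cardinality at most $\cont$.

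\begin{thm}\label{Th:sep}
Let $\lambda$ be the least cardinal with $2^\lambda>\cont$. Suppose that either $\lambda=\om_1$, or $\lambda$ is not weakly compact in the constructible universe. Then some separable Hausdorff space has a zero-dimensional Lindel\"of subspace of cardinality at most $\cont$ and weight $2^\lambda>\cont$.
\end{thm}

\begin{proof}
We have $\om<\lambda\leq\cont$ and $2^{<\lambda}=\cont$. The cardinal $\lambda$ is regular, since otherwise $2^\lambda=(2^{<\lambda})^{\mathrm{cf}(\lambda)}=2^{\mathrm{cf}(\lambda)}=\cont$. Todorcevic \cite{To}, building on Jensen's work, proved that $\square(\lambda)$ holds for every regular uncountable $\lambda$ that is not weakly compact in the constructible universe. So Proposition~\ref{Pro:om1} or Theorem~\ref{Th:square} provides an oscillating tree $S$ of height $\lambda$. By Theorem~\ref{Th:X}, the space $X(S,2)$ is zero-dimensional and Lindel\"of, and has cardinality at most $\cont$ and weight $2^\lambda$. It embeds in a separable Hausdorff space by the remark above.
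\end{proof}

Thus a positive answer to \cite[Problem~4.5]{Tk} cannot be shown consistent from the consistency of ZFC alone. The following case remains open.

\begin{problem}
Is it consistent, relative to large cardinals, that every regular Lindel\"of space with a network of size at most $\cont$ has weight at most $\cont$? Does the Proper Forcing Axiom imply this?
\end{problem}

Without regularity no extra assumption is needed. Every $\sigma$-compact Hausdorff space is a Lindel\"of $\Sigma$-space in the sense used for Hausdorff spaces in \cite[Section~4]{Tk}, so the last example solves \cite[Problem~4.2]{Tk}.

\begin{example}\label{Exa:Haus}
There exists a $\sigma$-compact subspace $X$ of a separable Hausdorff space such that $|X|=\cont$ and $w(X)=2^\cont$.
\end{example}

\begin{proof}
Let $A$ be the one-point compactification of a discrete space $D$ of size $\cont$. By Posp\'\i\v sil's theorem \cite{Po}, there is an ultrafilter $\mathcal U$ on $D$ with no base of size less than $2^\cont$. Let $X=(A\times\om)\cup\{\infty\}$, where $A\times\om$ is open and carries the product topology, and the basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup(U\times(\om\sm n))$ with $U\in\mathcal U$ and $n\in\om$.

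The space $X$ is $\sigma$-compact. A local base at $\infty$ of size less than $2^\cont$ would yield such a base of $\mathcal U$, so $w(X)=2^\cont$. The topology of $X$ is finer than that of the one-point compactification of $A\times\om$, which has weight $\cont$. Hence $X$ embeds in a separable Hausdorff space.
\end{proof}

\end{document}
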